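\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\qed{\ \hfill$\Box$}

\title{{\bf Coloring AT-free graphs, and the limits of perfection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coloring is polynomial for perfect graphs, and Jost, L\'ev\^eque and
Maffray showed that pre-coloring extension is polynomial for
complements of Meyniel graphs.  We ask how much further these results
can reach.  Our main result is that coloring is NP-complete for graphs
with no asteroidal triple, which settles a question open since the
1990s.  This holds even for $P_5$-free graphs with stability number
three in which all small induced subgraphs are perfect.  We also prove
two dichotomies.  In a hereditary class closed under substitution and
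gluing along cliques, either all graphs are perfect or partition into
$k$ cliques is NP-complete for some fixed $k$.  A similar statement
identifies Meyniel graphs as the border for pre-coloring extension.  As
a consequence, $k$-coloring is NP-complete for $(P_6,C_5)$-free graphs
when $k\ge 7$, which answers a question of Hell and Huang for these
values of $k$.
\end{abstract}

\section{Introduction}

An efficient algorithm usually comes with a structural hypothesis, and
the instances that one has to solve often miss that hypothesis by very
little.  A few side constraints, or a few decisions taken in advance,
are enough to push them outside the class for which the algorithm was
designed.  One would then like to know whether the hypothesis is a
convenience of the proof or the true border of tractability.  We study
this question for graph coloring and for pre-coloring extension.

A \emph{$k$-coloring} of a graph $G$ is a partition of $V(G)$ into $k$
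stable sets, some of which may be empty.  A \emph{pre-coloring} is a
family of disjoint stable sets.  The problem PrExt is the following:

\begin{quote}
{\em Input:} A graph $G$, a pre-coloring $\{Q_1,\ldots,Q_m\}$ of $G$,
and an integer $k\ge m$.

{\em Question:} Does $G$ have a $k$-coloring $\{S_1,\ldots,S_k\}$ with
$Q_j\subseteq S_j$ for all $j\le m$?
\end{quote}

The \emph{coloring} problem is the case $m=0$.  It is called
\emph{$k$-coloring} when $k$ is fixed instead of being part of the
input.

We say that $G$ \emph{contains} $F$ if $F$ is isomorphic to an induced
subgraph of $G$, and that $G$ is \emph{$F$-free} otherwise.  The path
and the cycle on $t$ vertices are denoted by $P_t$ and $C_t$, and the
size of a largest stable set by $\alpha(G)$.  A \emph{hole} is an
induced cycle on at least four vertices, and an \emph{antihole} is the
complement of a hole.  A \emph{house} consists of a hole and one more
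vertex, the \emph{roof}, adjacent to exactly two vertices of the hole,
these being consecutive.  \emph{Meyniel graphs} are the graphs that
contain neither an odd hole nor a house.

A graph is \emph{perfect} if each of its induced subgraphs has equal
chromatic and clique numbers.  Complements of perfect graphs are
perfect~\cite{Lov}, and the minimal imperfect graphs are the odd holes
and odd antiholes~\cite{CRST}.  Gr\"otschel, Lov\'asz and
Schrijver~\cite{GLS} proved that coloring is polynomial for perfect
graphs (see~\cite{AKT} for a recent different algorithm).  Jost,
L\'ev\^eque and Maffray~\cite{JLM} reduced PrExt to coloring by
contracting the sets $Q_j$ into a clique.  They showed that the
contracted graph is perfect for every pre-coloring exactly when
$\overline{G}$ is a Meyniel graph, and deduced that PrExt is polynomial
for complements of Meyniel graphs.  Their method applies to any class
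on which coloring is polynomial, so it is natural to look for imperfect
classes of this kind.

A long-standing candidate is the following.  Three pairwise
non-adjacent vertices form an \emph{asteroidal triple} if any two of
them are joined by a path that has no neighbour of the third.  A graph
with no such triple is \emph{AT-free}~\cite{COS}.  This class includes
interval graphs, permutation graphs and co-comparability graphs, which
are perfect, and also the graphs with $\alpha\le 2$, which can be
colored by matching.  Broersma, Kloks, Kratsch and M\"uller~\cite{BKKM}
showed that a maximum stable set of an AT-free graph can be found in
polynomial time, and left open the complexity of coloring.
Stacho~\cite{Sta} gave a polynomial algorithm for $3$-coloring, and
Kratsch and M\"uller~\cite{KM} gave one for each fixed $k$.  To our
knowledge the general question has remained open; see also~\cite{CH}.

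As in~\cite{JLM}, the proofs are easier to read in the complement.  A
\emph{$k$-co-coloring} of $G$ is a partition of $V(G)$ into $k$
cliques, some of which may be empty, and $\theta(G)$ is the least $k$
for which one exists.  The problems co-coloring, $k$-co-coloring and
co-PrExt on $G$ are the corresponding problems on $\overline{G}$.  The
next observation is how we exclude asteroidal triples.

\begin{lemma}\label{criterion}
Suppose that every triangle of a graph $H$ has a vertex whose
neighbourhood induces a complete bipartite graph.  Then $\overline{H}$
is AT-free and $\alpha(\overline{H})\le 3$.
\end{lemma}
{\it Proof.} Three pairwise non-adjacent vertices $x,y,z$ of
$\overline{H}$ form a triangle of $H$, so we may assume that $N_H(z)$
induces a complete bipartite graph.  The vertices $x$ and $y$ lie on
opposite sides of it.  Now $N_H(z)$ is the set of non-neighbours of $z$
in $\overline{H}$, and $\overline{H}$ has no edge between the two
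sides.  So the triple is not asteroidal.  Moreover $N_H(z)$ includes no
triangle of $H$, so $\{x,y,z\}$ is a maximal clique of $H$.  \qed

\medskip

To state our results we need two operations.  \emph{Substituting} a
graph $F$ for a vertex $v$ means replacing $v$ by $F$ and making every
vertex of $F$ adjacent to the former neighbours of $v$.  If two graphs
$G_1,G_2$ meet in a set $K$ that is a clique of both (possibly empty),
then $G_1\cup G_2$ is obtained by \emph{gluing along a clique}.  The
gluing is \emph{simplicial} if each $G_i$ has a vertex whose
neighbourhood in $G_i$ is exactly $K$; this is a variant of the amalgam
of Burlet and Fonlupt~\cite{BF}.  A class is \emph{hereditary} if it is
closed under isomorphism and vertex deletion.

\begin{theorem}\label{thm1}
Coloring is NP-complete for AT-free graphs.  For every fixed $g\ge 5$,
it remains so for the AT-free graphs that are $P_5$-free, have
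$\alpha\le 3$, and in which every set of at most $g$ vertices induces a
perfect graph.
\end{theorem}
\begin{theorem}\label{thm2}
Let ${\cal G}$ be a hereditary class closed under substitution and
gluing along cliques.  If all graphs in ${\cal G}$ are perfect, then
co-coloring is polynomial on ${\cal G}$.  If ${\cal G}$ has a minimal
imperfect member $M$, then $k$-co-coloring is NP-complete on ${\cal G}$
for every fixed $k\ge 3\alpha(M)$.
\end{theorem}
\begin{theorem}\label{thm3}
Let ${\cal G}$ be a hereditary class of perfect graphs closed under
substitution and simplicial gluing.  If all graphs in ${\cal G}$ are
Meyniel graphs, then co-PrExt is polynomial on ${\cal G}$.  Otherwise
co-PrExt is NP-complete on ${\cal G}$.
\end{theorem}

None of the three extra restrictions in Theorem~\ref{thm1} can be
tightened in the obvious way: coloring is polynomial for $P_4$-free
graphs, for graphs with $\alpha\le 2$, and for perfect graphs.

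The polynomial halves of Theorems~\ref{thm2} and~\ref{thm3} are the
results of~\cite{GLS} and~\cite{JLM}.  The other halves say that these
results are best possible among classes with the stated closure
properties.  Indeed, perfect graphs are well known to satisfy the
hypothesis of Theorem~\ref{thm2}, and Meyniel graphs satisfy that of
Theorem~\ref{thm3}.  To see the latter, call a graph $F$ \emph{prime}
if it has no set $X$ with $1<|X|<|V(F)|$ such that each vertex outside
$X$ is adjacent to all or none of $X$.  Substitution cannot create a
prime induced subgraph, and odd holes and houses are prime.  After a
simplicial gluing along $K$, every hole lies in one $G_i$.  If it has a
roof outside $G_i$, then the vertex of $G_i$ with neighbourhood $K$ is
also a roof for it.

Theorem~\ref{thm2} classifies many classes defined by forbidden
subgraphs.

\begin{corollary}\label{cor1}
Let ${\cal F}$ be any set whose members are holes or antiholes on at
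least five vertices, or paths on at least six vertices.  Let ${\cal C}$
be the class of graphs that contain no member of ${\cal F}$.  Then
either all graphs in ${\cal C}$ are perfect, or $k$-coloring is
NP-complete on ${\cal C}$ for every large enough fixed $k$.
\end{corollary}
{\it Proof.} We check that the complements of the graphs in ${\cal C}$
form a class to which Theorem~\ref{thm2} applies.  For $F\in{\cal F}$
the graph $\overline{F}$ is prime, so it cannot be created by a
substitution.  It cannot be created by a gluing either, provided that
no clique disconnects it.  This is clear when $\overline{F}$ is a hole.
Otherwise $F$ is a path or a cycle.  Suppose that $S$ is a stable set
of $F$ such that $\overline{F}\setminus S$ is disconnected.  Then
$F\setminus S$ has a spanning complete bipartite subgraph, so it is a
path on two or three vertices.  But then $S$ includes two consecutive
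vertices of $F$, a contradiction.  \qed

\medskip

For one class of this kind we obtain a better bound on $k$ than
Theorem~\ref{thm2} gives.

\begin{corollary}\label{cor2}
For every fixed $k\ge 7$, $k$-coloring is NP-complete for graphs that
contain no $P_6$, no $C_5$ and no $C_6$.
\end{corollary}

Hell and Huang~\cite{HH} asked for the complexity of $k$-coloring
$(P_6,C_5)$-free graphs for $k\ge 4$.  The case $k=4$ is
polynomial~\cite{CMSZ}.  In Corollary~\ref{cor2} one cannot replace
$P_6$ by $P_5$, because $k$-coloring is polynomial for $P_5$-free
graphs for every fixed $k$~\cite{HKLSS}.

Our reductions owe something to earlier ones.  Coloring was known to be
NP-complete for $P_5$-free graphs and for graphs with $\alpha\le
3$~\cite{KKTW}, and the reduction from three-dimensional matching to
partition into triangles by local replacement is classical~\cite{GJ}.
The new ingredient in Theorem~\ref{thm1} is a replacement gadget that
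meets the condition of Lemma~\ref{criterion}.  The proof of
Theorem~\ref{thm2} adapts a construction of Huang~\cite{Huang}, who
used a color-critical graph with three pairwise non-adjacent vertices
to represent a clause.  We represent the variables by critical graphs
too, and we build both gadgets from an arbitrary minimal imperfect
graph.

\section{Proof of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}

All the problems considered are in NP, so only hardness has to be
proved.  The \emph{join} of some disjoint graphs is their union
together with all edges between different ones.

We begin with Theorem~\ref{thm1}, and fix $g\ge 5$.  An instance of
three-dimensional matching consists of disjoint sets $X_1,X_2,X_3$ of
\emph{elements} and a set ${\cal T}\subseteq X_1\times X_2\times X_3$
of triples.  It asks for a \emph{perfect matching}, that is, a subset
of ${\cal T}$ that uses every element exactly once.  This problem is
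NP-complete~\cite{GJ}.  From an instance we build a graph $H$ in
polynomial time, as follows.

\begin{itemize}
\item Every element is a vertex of $H$.

\item Every triple has its own \emph{core}, on six new vertices.  A
core is the join of a path $p_1$-$p_2$-$p_3$-$p_4$ and a stable set
$\{c,d\}$.  Its \emph{terminals} are $p_1$, $p_4$ and $d$, and they
correspond respectively to the first, second and third element of the
triple.

\item Every terminal is linked to the corresponding element by a
\emph{chain}.  A chain has vertices $w_0,\ldots,w_g$, where $w_0$ is
the terminal, $w_g$ is the element, and the others are new.  For
$i=1,\ldots,g$ it also has two new adjacent vertices $e_i,f_i$, both
adjacent to $w_{i-1}$ and $w_i$.  We call $\{w_{i-1},e_i,f_i,w_i\}$ a
\emph{diamond}.
\end{itemize}

There are no other edges.  Cores and diamonds are called \emph{pieces}.

\begin{lemma}\label{cycles}
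Every cycle of $H$ on at most $g$ vertices, induced or not, lies in one
piece.
\end{lemma}
{\it Proof.} Let $C$ be a cycle that does not lie in one piece.  The
cores are pairwise disjoint, so $C$ uses an edge of some diamond
$D=\{w_{i-1},e_i,f_i,w_i\}$.  The vertices $e_i,f_i$ have no neighbour
outside $D$, so $C$ leaves $D$ through both $w_{i-1}$ and $w_i$.  If
$i<g$, then $C$ uses an edge of the next diamond of the chain, and if
$i>1$ it uses an edge of the previous one.  Repeating this argument, we
find that $C$ passes through all of $w_0,\ldots,w_g$.  \qed

\begin{lemma}\label{structure}
The graph $\overline{H}$ is AT-free and $P_5$-free, it satisfies
$\alpha(\overline{H})\le 3$, and every set of at most $g$ of its
vertices induces a perfect graph.
\end{lemma}
{\it Proof.} By Lemma~\ref{cycles}, every triangle of $H$ lies in a
piece.  A triangle of a core consists of an edge of the path and one of
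$c,d$, so it has $p_2$ or $p_3$ as a vertex.  A triangle of a diamond
has $e_i$ as a vertex.  The neighbourhoods of these vertices in $H$ are
\[
N(p_2)=\{p_1,p_3\}\cup\{c,d\},\quad
N(p_3)=\{p_2,p_4\}\cup\{c,d\},\quad
N(e_i)=\{f_i\}\cup\{w_{i-1},w_i\}.
\]
Each of them induces a complete bipartite graph, with the two sides as
displayed.  So Lemma~\ref{criterion} shows that $\overline{H}$ is
AT-free and $\alpha(\overline{H})\le 3$.

The graph $\overline{P_5}$ has a spanning cycle, so any copy of it in
$H$ lies in a core by Lemma~\ref{cycles}.  But any five vertices of a
core induce a graph whose complement is disconnected.  So
$\overline{H}$ is $P_5$-free.

Odd holes and odd antiholes also have spanning cycles, so any of them
on at most $g$ vertices in $H$ lies in a piece.  This is impossible,
because each piece is the join of a path and a stable set, and is
therefore perfect.  The last assertion follows.  \qed

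\begin{lemma}\label{triangles}
The set $V(H)$ can be partitioned into triangles if and only if ${\cal
T}$ includes a perfect matching.
\end{lemma}
{\it Proof.} Consider a partition of $V(H)$ into triangles.  Each of
them lies in a piece.  We claim that:
\begin{equation}\label{cl1}
\mbox{\it The triangles in a core cover all of its terminals or none.}
\end{equation}
The vertices $c,p_2,p_3$ belong to no other piece, so they are covered
inside the core.  If the triangle covering $c$ is $\{c,p_2,p_3\}$, then
no other triangle of the core is available, and no terminal is covered
there.  If it is $\{c,p_1,p_2\}$, then $p_3$ must be covered by
$\{d,p_3,p_4\}$, and all three terminals are covered.  The case
$\{c,p_3,p_4\}$ is symmetric.  This proves (\ref{cl1}).  Next:
\begin{equation}\label{cl2}
\mbox{\it The triangles in a chain cover exactly one of $w_0,w_g$.}
\end{equation}
For each $i$, the triangle covering $e_i$ consists of $e_i$, $f_i$ and
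one of $w_{i-1},w_i$.  So the chain has exactly $g$ triangles of the
partition, and they cover $g$ of the vertices $w_0,\ldots,w_g$.  These
include $w_1,\ldots,w_{g-1}$, which belong to no piece outside the
chain.  This proves (\ref{cl2}).

Select the triples whose terminals are covered inside their core.  By
(\ref{cl1}) and (\ref{cl2}), a chain covers its element if and only if
its triple is selected.  Every element is covered by exactly one chain,
so the selected triples form a perfect matching.

Conversely, take a perfect matching.  For a triple in the matching, use
$\{c,p_1,p_2\}$ and $\{d,p_3,p_4\}$ in its core, and use the triangles
$\{e_i,f_i,w_i\}$ in its three chains.  For any other triple, use
$\{c,p_2,p_3\}$ in its core, and use the triangles
$\{e_i,f_i,w_{i-1}\}$ in its three chains.  This is a partition of
$V(H)$.  \qed

\medskip

Since the cliques of $H$ have at most three vertices, $\overline{H}$
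can be colored with $\lfloor |V(H)|/3\rfloor$ colors if and only if
$V(H)$ can be partitioned into triangles.  So Lemmas~\ref{structure}
and~\ref{triangles} prove Theorem~\ref{thm1}.

\medskip

We turn to Theorem~\ref{thm2}.  For positive integers $r$ and $m$, an
\emph{$(r,m)$-switch} is a graph $F$ with a clique $\{u_1,\ldots,u_m\}$
of \emph{ports} such that $\theta(F)>r$ and $\theta(F\setminus u_i)\le
r$ for each $i$.  In the next two lemmas, ${\cal G}$ is a hereditary
class closed under substitution and gluing along cliques, and some
member of ${\cal G}$ has an edge.  Then ${\cal G}$ includes all
complete graphs and all edgeless graphs, and it is closed under joins
and disjoint unions.  Note that $\theta$ of a join is the maximum of
$\theta$ over its parts, and that substituting a non-empty clique for a
vertex does not change $\theta$.

\begin{lemma}\label{switch}
If ${\cal G}$ includes an $(r,2)$-switch $F$ and an $(s,3)$-switch
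$F'$, then $k$-co-coloring is NP-complete on ${\cal G}$ for every fixed
$k\ge r+s$.
\end{lemma}
{\it Proof.} Adding an isolated vertex raises $\theta$ by one, so we
may assume that $k=r+s$.  We reduce from 3-SAT.  Take a formula with
three literals in each clause, and let $Z$ be the set of all
occurrences of literals.

For each variable $x$, take a copy of $F$.  Substitute for its first
port a clique formed by the occurrences of $x$, and for its second port
a clique formed by the occurrences of $\neg x$.  If one of these sets
is empty, delete the port.  Let $G_1$ be the join of all these graphs
and of a stable set $I_1$ of size $r$.

For each clause, take a copy of $F'$ whose ports are the three
occurrences in that clause.  Let $G_2$ be the join of all these graphs
and of a stable set $I_2$ of size $s$.

The graphs $G_1$ and $G_2$ belong to ${\cal G}$, and they meet in $Z$,
which is a clique of both.  So $G=G_1\cup G_2$ belongs to ${\cal G}$.

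Suppose that the formula has a satisfying assignment.  Let $Z_1$ be the
set of occurrences of true literals, and let $Z_2=Z\setminus Z_1$.  In
$G_1\setminus Z_2$ every copy of $F$ has lost a port, so
$\theta(G_1\setminus Z_2)\le r$.  In $G_2\setminus Z_1$ every copy of
$F'$ has lost a port, so $\theta(G_2\setminus Z_1)\le s$.  These two
graphs partition $V(G)$, and hence $\theta(G)\le r+s$.

Conversely, consider an $(r+s)$-co-coloring of $G$.  The set $I_1\cup
I_2$ is stable and has size $r+s$, so each clique of the partition has
exactly one vertex in it.  The $r$ cliques that meet $I_1$ lie in
$G_1$, and the $s$ cliques that meet $I_2$ lie in $G_2$.  Let $Z_1$ be
the part of $Z$ covered by the former, and let $Z_2=Z\setminus Z_1$.
Then $\theta(G_1\setminus Z_2)\le r$ and $\theta(G_2\setminus Z_1)\le
s$.  The first inequality shows that $G_1\setminus Z_2$ does not
contain $F$, so $Z_1$ does not have occurrences of both $x$ and $\neg
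x$ for any variable $x$.  The second shows that $G_2\setminus Z_1$ does
not contain $F'$, so every clause has an occurrence in $Z_1$.  Making
all the literals that occur in $Z_1$ true satisfies the formula.  \qed

\begin{lemma}\label{gadgets}
If $M\in{\cal G}$ is minimal imperfect and $r=\alpha(M)$, then ${\cal
G}$ includes an $(r,2)$-switch and a $(2r,3)$-switch.
\end{lemma}
{\it Proof.} The graph $\overline{M}$ is minimal imperfect too.  So
$\theta(M)>r$, and $\theta(M\setminus v)=\alpha(M\setminus v)\le r$ for
every vertex $v$.  Thus $M$ is an $(r,2)$-switch, with the ends of any
edge as ports.

Take two copies $M_1,M_2$ of this switch that share only their first
port $u$, and call their second ports $v_1,v_2$.  Let $J_i$ be the join
of $M_i$ and a new stable set $I_i$ of size $r$.  Let $F'$ be $J_1\cup
J_2$ with the additional edge $v_1v_2$.  It is obtained by gluing $J_1$
to the triangle $\{u,v_1,v_2\}$ along $\{u,v_1\}$, and then gluing
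$J_2$ along $\{u,v_2\}$.  So $F'\in{\cal G}$.

Suppose that $F'$ has a $2r$-co-coloring.  Then $r$ of its cliques meet
$I_1$ and lie in $J_1$, and the other $r$ meet $I_2$ and lie in $J_2$.
Whichever group covers $u$ covers a whole copy of $M$, a contradiction.
So $\theta(F')>2r$.  On the other hand, $F'\setminus v_1$ is covered by
$J_1\setminus v_1$ and $J_2\setminus u$, and each of these has an
$r$-co-coloring.  The same argument applies to $F'\setminus v_2$, and
$F'\setminus u$ is covered by $J_1\setminus u$ and $J_2\setminus u$.
So $F'$ is a $(2r,3)$-switch with ports $u,v_1,v_2$.  \qed

\medskip

Lemmas~\ref{switch} and~\ref{gadgets}, together with~\cite{GLS}, prove
Theorem~\ref{thm2}.

\medskip

\noindent{\it Proof of Corollary~\ref{cor2}.} Let ${\cal G}$ be the
class of graphs that contain no $\overline{P_6}$, no $C_5$ and no
$\overline{C_6}$.  It is closed under both operations, as shown in the
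proof of Corollary~\ref{cor1}.  Both $\overline{P_6}$ and
$\overline{C_6}$ contain $C_4$, so ${\cal G}$ includes every graph with
no hole of length four or five.  In particular it includes $C_7$, which
is a $(3,2)$-switch.

Let $F'$ have the integers modulo $13$ as vertices, two of them being
adjacent when they differ by $1$ or $2$.  Any set of at most five
vertices leaves a gap of length at least three on the circle.  Such a
set therefore induces a subgraph of the square of a path, which has no
hole.  It follows that $F'\in{\cal G}$ and that the cliques of $F'$
have at most three vertices, so $\theta(F')>4$.  Deleting any vertex
leaves twelve consecutive vertices, which split into four triangles.
So $F'$ is a $(4,3)$-switch, with any triangle as its set of ports.
Now apply Lemma~\ref{switch} and take complements.  \qed

\medskip

It remains to prove Theorem~\ref{thm3}.

\begin{lemma}\label{house}
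Let ${\cal G}$ be a hereditary class closed under substitution and
simplicial gluing.  If ${\cal G}$ includes a house whose hole has
length $2q$, with $q\ge 2$, then co-PrExt is NP-complete on ${\cal G}$.
\end{lemma}
{\it Proof.} Take a 3-SAT formula with variables $x_1,\ldots,x_n$.  Let
$Z$ be a clique with one vertex for each clause and two vertices
$u_i,v_i$ for each variable $x_i$.  For each literal
$\ell\in\{x_i,\neg x_i\}$, add a path $R_\ell$ on $2q-2$ new vertices,
with ends $a_\ell$ and $b_\ell$.  Make $a_\ell$ adjacent to $u_i$ and
to the clauses in which $\ell$ occurs, and make $b_\ell$ adjacent to
$v_i$.  Call this graph $G$.  The prescribed cliques are the $2n$
singletons $\{u_i\}$ and $\{v_i\}$, and $k=n(2q-1)$.

We first check that $G\in{\cal G}$.  Let $G_\ell$ be the subgraph
induced by $Z\cup V(R_\ell)$, with one more vertex $y_\ell$ whose
neighbourhood is $Z$.  This graph arises from the house by substituting
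cliques.  The two neighbours of the roof become $N(a_\ell)\cap Z$ and
$\{v_i\}$, and the roof becomes the rest of $Z\cup\{y_\ell\}$.  So
$G_\ell\in{\cal G}$.  Gluing the graphs $G_\ell$ one after another
along $Z$ is simplicial at each step, and deleting the vertices
$y_\ell$ then gives $G$.

Suppose that the formula has a satisfying assignment.  For each $i$,
let $\ell$ be the true literal of $x_i$.  Take the cliques
$\{u_i,a_\ell\}$ and $\{v_i,b_\ell\}$, cover the interior of $R_\ell$
by $q-2$ edges, and cover $R_{\neg\ell}$ by $q-1$ edges.  Add each
clause to one clique $\{u_i,a_\ell\}$ such that $\ell$ is true and
occurs in that clause.  This is a $k$-co-coloring that extends the
prescribed cliques.

Conversely, consider such a $k$-co-coloring.  The paths have $n(4q-4)$
vertices in total.  A clique has at most two of them, and at most one
if it meets $Z$.  At least $2n$ cliques of the partition meet $Z$, and
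\[
2n+2(k-2n)=n(4q-4).
\]
So exactly $2n$ cliques meet $Z$, namely the prescribed ones, and each
of them has exactly one path vertex.  The clique of $u_i$ thus has
exactly one of $a_{x_i},a_{\neg x_i}$; make the corresponding literal
true.  Each clause lies in a clique together with a path vertex, which
must be some $a_\ell$ with $\ell$ occurring in that clause.  The only
prescribed vertex adjacent to $a_\ell$ is the vertex $u_i$ of its
variable, so $\ell$ is true.  Hence the formula is satisfied.  \qed

\medskip

A perfect graph that is not a Meyniel graph contains a house whose hole
is even.  So Lemma~\ref{house}, together with~\cite{JLM}, proves
Theorem~\ref{thm3}.

\section{Concluding remarks}

The hard graphs of Theorem~\ref{thm1} are themselves contractions of
pre-colored perfect graphs, in the sense of~\cite{JLM}.  The graph $H$
has a $3$-coloring $\{A,B,Q\}$, in which the cores are colored
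$p_1,p_3\in A$, $p_2,p_4\in B$ and $c,d\in Q$, and each $w_i$ has the
color of its terminal.  Replace each $z\in Q$ by two vertices
$s_z,t_z$.  Consider the partial order generated by $a<b$ for the edges
$ab$ with $a\in A$ and $b\in B$, and by $s_z<v<t_z$ for the neighbours
$v$ of $z$.  The vertices of $A\cup B$ comparable with both $s_z$ and
$t_z$ are exactly the neighbours of $z$.  So $\overline{H}$ is obtained
from the incomparability graph of this order by contracting the
pre-colored sets $\{s_z,t_z\}$ into a clique.  Thus PrExt is
NP-complete for co-comparability graphs even when the contracted graph
is AT-free.

Several questions are left open.  The number of colors is unbounded in
Theorem~\ref{thm1}, as it must be in view of~\cite{KM}, and we do not
know whether coloring AT-free graphs is fixed-parameter tractable with
respect to that number.  Corollary~\ref{cor2} does not settle the
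question of Hell and Huang for $k=5$ and $k=6$.  More generally, the
bound $3\alpha(M)$ in Theorem~\ref{thm2} is not always the true
threshold: for $M=C_7$ it gives nine, whereas seven cliques suffice in
the class of Corollary~\ref{cor2}.  It would be interesting to
determine the exact threshold for the class generated by a single
minimal imperfect graph.

\end{document}
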